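\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\GG}{\mathcal G}
\newcommand{\be}{\bar e}
\newcommand{\bff}{\bar f}
\newcommand{\eps}{\epsilon}
\newcommand{\hL}{\widehat L}
\newcommand{\hX}{\widehat X}
\newcommand{\Geo}{\mathrm{Geo}}

\title{A short proof of the combination theorem\\ for automatic coset systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermiller, Holt, Rees and Susse proved that strong asynchronous coset
automaticity passes from the vertex groups of a graph of groups to its
fundamental group, under conditions of stability and limited crossover.
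We give a short proof. Treating all edge groups simultaneously reduces the
theorem to one induction, whose step is a single application of Britton's
lemma. We also derive their two synchronous combination theorems.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 20F65, 20F10, 20E06

\noindent Key words: Automatic coset system, automatic group, graph of groups,
Britton's lemma

\section{Introduction}

Automaticity passes to free products, and to amalgamated products and HNN
extensions over finite subgroups \cite[Chapter 12]{ECHLPT}. Over infinite
subgroups further hypotheses are needed. Sufficient conditions were found by
Baumslag, Gersten, Short and Shapiro \cite{BGSS} for amalgams, and by Shapiro
\cite{Shapiro} for graphs of groups. More recently, Hughes and Valiunas
\cite{HV} described asynchronous structures for groups acting cocompactly on
locally finite trees with hyperbolic vertex stabilisers.

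Hermiller, Holt, Rees and Susse \cite{HHRS} approached the problem through the
automatic coset systems of Redfern \cite{Redfern} and Holt and Hurt
\cite{HoltHurt}. Their main theorem is Theorem~\ref{thm:A} below. Their proof
uses the uniqueness of Higgins' normal forms \cite{Higgins} and a regularity
result from \cite{BHS}. It compares two words by means of a rewriting
procedure, called cascading, and an auxiliary language with unique
representatives. It then checks fellow travelling in four cases.

Our proof makes two changes. First, we treat all edge groups at once. Removing
the first syllable and stable letter from a coset representative for one edge
group leaves a coset representative for another. So the fellow traveller
property can be proved directly by induction, with Britton's lemma supplying the
step. This replaces the uniqueness theorem, the auxiliary language and the
comparison of cascades. Second, we keep the stable letters of the maximal tree
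and let words end at any vertex. Regularity is then visible from the definition,
and a generator of a distant vertex group is just a short word, to which the
triangle inequality applies. Apart from closure properties of regular languages,
Britton's lemma is the only result that the proof quotes.

The language we obtain is the one used in \cite{HHRS}, and the idea that
stability and crossover keep word differences bounded is theirs. Working with
paths rather than loops is the groupoid viewpoint of \cite{Higgins}; see also
\cite[Chapter 11]{ECHLPT}. For finite edge groups, an induction along syllables
appears in work of Neumann and Shapiro \cite[Lemma 3.2]{NSgog}.

Section~\ref{sec:basic} contains the definitions and two elementary lemmas.
Theorem~\ref{thm:A} is proved in
Sections~\ref{subsec:background}--\ref{subsec:proof}. The rest of the article is
not needed for that proof. It derives the two synchronous theorems of
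\cite{HHRS}, Theorem~\ref{thm:B} in Section~\ref{subsec:synch} and
Theorem~\ref{thm:C} in Section~\ref{sec:concat}.

\subsection{Statement of main results}

Throughout, $\GG$ is a graph of groups over a finite connected graph, in the
notation of Section~\ref{subsec:background}, and $e_0$ is any edge. The vertex
groups $G_v$ and edge groups $G_e\le G_{\tau(e)}$ have finite generating sets
$X_v$ and $Y_e$. The remaining terms are defined in
Sections~\ref{sec:basic} and~\ref{sec:concat}.

\begin{theoremA}[{\cite[Section 3.2]{HHRS}}]\label{thm:A}
Suppose that, for every edge $e$,
\begin{itemize}
\item[(i)] $(G_{\tau(e)},G_e)$ has a strong asynchronous automatic coset system
$L_e$ over $X_{\tau(e)}$ that contains the empty word;
\item[(ii)] $\phi_e\colon G_e\to G_{\be}$ is stable with respect to
$(Y_e,Y_{\be})$;
\item[(iii)] $L_e$ has limited crossover with respect to $(Y_e,Y_f)$ whenever
$\tau(f)=\tau(e)$.
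\end{itemize}
Then $(\pi_1(\GG),G_{e_0})$ is strongly asynchronously coset automatic.
\end{theoremA}

\begin{theoremA}[{cf.\ \cite[Section 3.5]{HHRS}}]\label{thm:B}
Suppose that the hypotheses of Theorem~\ref{thm:A} hold and that, for every
edge $e$,
\begin{itemize}
\item[(i)] $Y_e\subseteq X_{\tau(e)}$ and $\phi_e$ is $1$-stable;
\item[(ii)] no nonempty word of $L_e$ represents an element of $G_e$;
\item[(iii)] each element of $G_{\tau(e)}$ has a geodesic representative $yz$
over $X_{\tau(e)}$ with $y\in Y_e^*$ and $z\in L_e$.
\end{itemize}
Then $(\pi_1(\GG),G_{e_0})$ is strongly synchronously coset automatic.
\end{theoremA}

In \cite{HHRS} it is also assumed that $L_e$ is synchronous and consists of
geodesics not beginning in $Y_e$. These assumptions are not needed.

\begin{theoremA}[{\cite[Section 5.1]{HHRS}}]\label{thm:C}
Suppose that, for every edge $e$,
\begin{itemize}
\item[(i)] $Y_e\subseteq X_{\tau(e)}$ and $\phi_e$ is $1$-stable;
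\item[(ii)] geodesics over $Y_e$ concatenate up to geodesics over $X_{\tau(e)}$;
\item[(iii)] $G_{\tau(e)}$ is shortlex automatic for an ordering of
$X_{\tau(e)}$ that puts the letters of $Y_e$ first.
\end{itemize}
Let $L_e$ consist of the shortlex least words of the right cosets of $G_e$ in
$G_{\tau(e)}$. Then, for any maximal tree, the associated Higgins coset language
is a strong synchronous automatic coset system for $(\pi_1(\GG),G_{e_0})$, each
of its words is shortest in its coset, and $\pi_1(\GG)$ is automatic.
\end{theoremA}

\section{Coset systems, crossover and stability}\label{sec:basic}

\subsection{Notation}

Generating sets are finite sets of letters, closed under inversion; a letter may
represent the identity. Let $G=\langle X\rangle$. We write $|g|_X$ for word
length, $d$ for the word metric and $\eps$ for the empty word, and we use $=_G$
for equality in $G$ when words are involved. The path in the Cayley graph that
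starts at $g$ and has label $w$ is written ${}_gw$. For a path $p$, let $p(t)$ be
its vertex at time $t\in\N=\{0,1,\dots\}$; a path waits at its end once it gets
there. We abbreviate $({}_1w)(t)$ to $w(t)$.

Two paths \emph{asynchronously $K$-fellow travel}, written $p\sim_Kq$, if there
are nondecreasing surjections $\alpha,\beta\colon\N\to\N$ with
$d(p(\alpha(t)),q(\beta(t)))\le K$ for all $t$. They do so \emph{synchronously}
if $\alpha$ and $\beta$ can be taken to be the identity. The relation $\sim_K$ is
invariant under left translation and has two standard properties.
\begin{itemize}
\item[(F1)] If $p\sim_Kq$ and $p'\sim_Kq'$, then $pp'\sim_Kqq'$ whenever these
concatenations are defined.
\item[(F2)] If $p\sim_Kq$ and $q\sim_{K'}r$, then $p\sim_{K+K'}r$.
\end{itemize}
For (F1), follow the first pair of parametrisations until both paths have ended,
and then the second. For (F2), insert pauses into both pairs until the two
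parametrisations of $q$ agree.

\subsection{Automatic coset systems}

A \emph{coset language} for $H\le G$ is a subset of $X^*$ that represents every
right coset $Hg$.

\begin{definition}
A regular coset language $L$ is a \emph{strong asynchronous automatic coset
system} for $(G,H)$, with integer constant $K\ge1$, if ${}_1u\sim_K{}_hu'$
whenever
\[
ux=_Ghu',\qquad u,u'\in L,\quad x\in X\cup\{\eps\},\quad h\in H.
\]
In particular $|h|_X\le K$. The system is \emph{synchronous} if these paths
synchronously $K$-fellow travel. A pair that has such a system is
\emph{strongly asynchronously} (or \emph{synchronously}) \emph{coset automatic}.
\end{definition}

A group is \emph{automatic} if it has a synchronous system with $H=1$, and
\emph{shortlex automatic} if the shortlex least words of its elements form one.

The next lemma is stated without proof in \cite[Section 2.3]{HHRS}.

\begin{lemma}\label{lem:trim}
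Let $L$ be a strong asynchronous automatic coset system containing $\eps$.
Discarding the nonempty words that represent elements of $H$ leaves another such
system.
\end{lemma}

\begin{proof}
Only regularity is in question. If $u\in L$ represents $h\in H$, then
${}_1u\sim_K{}_h\eps$, so ${}_1u$ stays in the ball of radius $2K$ about $1$.
Regard this ball as a finite automaton, with start state $1$ and with its
elements of $H$ as accept states. It accepts a word of $L$ exactly when that word
represents an element of $H$. Remove its language from $L$ and put back $\eps$.
\end{proof}

\subsection{Crossover and stability}

\begin{definition}
Let $\lambda,\mu\ge1$ be integers. A coset language $L$ for
$H=\langle Y\rangle\le G$ has \emph{$\lambda$-limited crossover} with respect to
$(Y,Z)$, where $Z\subseteq G$ is finite, if $|h|_Y\le\lambda$ whenever
\[
ug=_Ghu',\qquad u,u'\in L,\quad h\in H,\quad g\in\langle Z\rangle,\quad
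|g|_Z\le\lambda.
\]
An isomorphism $\phi\colon\langle Y\rangle\to\langle Y'\rangle$ is
\emph{$\mu$-stable} with respect to $(Y,Y')$ if $|h|_Y\le\mu$ implies
$|\phi(h)|_{Y'}\le\mu$. We omit $\lambda$ or $\mu$ to mean that some value works.
\end{definition}

Limited crossover is inherited by smaller coset languages. A $\mu$-stable
isomorphism is $n\mu$-stable for every $n\ge1$, as one sees by cutting a word
into $n$ pieces. The same device proves the following lemma, whose second part is
in \cite[Section 2.3]{HHRS}.

\begin{lemma}\label{lem:cut}
Let $L$ be a coset language for $H=\langle Y\rangle\le G$. Suppose that
$ug=_Ghu'$ with $u,u'\in L$ and $h\in H$, and let $n\ge1$.
\begin{itemize}
\item[(i)] If $L$ is a strong asynchronous automatic coset system with constant
$K$, and $|g|_X\le n$, then ${}_1u\sim_{nK}{}_hu'$.
\item[(ii)] If $L$ has $\lambda$-limited crossover with respect to $(Y,Z)$, and
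$g\in\langle Z\rangle$ has $|g|_Z\le n\lambda$, then $|h|_Y\le n\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g=g_1\cdots g_n$, with $|g_i|_X\le1$ for (i) and $|g_i|_Z\le\lambda$ for
(ii). Choose $u_i\in L$ representing $Hug_1\cdots g_i$, with $u_0=u$ and
$u_n=u'$. Then $u_{i-1}g_i=_Gh_iu_i$ with $h_i\in H$, and $h=h_1\cdots h_n$. For
(i), apply (F2) to the paths ${}_{h_1\cdots h_i}u_i$. For (ii), add the
inequalities $|h_i|_Y\le\lambda$.
\end{proof}

\section{Coset systems for graphs of groups}

\subsection{Background on graphs of groups}\label{subsec:background}

Let $\Lambda$ be a finite connected graph with vertex set $V$. Each directed edge
$e$ runs from $\iota(e)$ to $\tau(e)$ and has a reverse $\be\ne e$. A \emph{graph
of groups} $\GG$ over $\Lambda$ consists of groups $G_v$, subgroups
$G_e\le G_{\tau(e)}$, and isomorphisms $\phi_e\colon G_e\to G_{\be}$ with
$\phi_{\be}=\phi_e^{-1}$. Fix a maximal tree $T$. The group $G=\pi_1(\GG)$ is
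obtained from the free product of the $G_v$ by adjoining \emph{stable letters}
$s_e$ with the relations
\[
s_{\be}=s_e^{-1},\qquad s_eh=\phi_e(h)s_e\quad(h\in G_e),\qquad
s_e=1\quad(e\text{ in }T).
\]
We call $s_e$ a \emph{tree letter} if $e$ is in $T$. Let $\hX$ be the disjoint
union of the $X_v$ and the set of stable letters, and let $X$ be $\hX$ without
the tree letters. These two sets give the same metric on $G$.

Label each edge $e$ of $\Lambda$ by $s_e$, and attach at each vertex $v$ a loop
for each letter of $X_v$. A \emph{path word} from $v$ to $v'$ is the label of a
path from $v$ to $v'$ in this finite graph. It has the form
\[
g_0s_{e_1}g_1\cdots s_{e_k}g_k,
\]
where the \emph{syllables} $g_i$ are possibly empty words over the sets $X_v$ met
along the way. Any word over $\hX$ can be made into a path word between any two
prescribed vertices by inserting tree letters. For a word of length at most $1$,
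the result can be taken to have length less than $2|V|$.

A \emph{pinch} is a subword $s_fgs_{\bff}$ in which $g$ is a syllable
representing an element of $G_f$. We use Britton's lemma in the following form.

\begin{theorem}[{\cite[Section I.5.2, Theorem 11 and its corollaries]{Serre}}]
\label{thm:britton}
Each $G_v$ embeds in $G$. If a path word from a vertex to itself contains a
stable letter and represents $1$ in $G$, then it contains a pinch.
\end{theorem}

\subsection{The languages}\label{subsec:languages}

Assume the hypotheses of Theorem~\ref{thm:A}. By Lemma~\ref{lem:trim} we may
suppose that $\eps$ is the only word of $L_e$ representing an element of $G_e$.

For each edge $e$, let $\hL_e$ be the set of words in
\[
L_e\Bigl(\bigcup\nolimits_f s_fL_f\Bigr)^*
\]
that are path words starting at $\tau(e)$ and have no subword $s_fs_{\bff}$. All
three conditions are regular, so $\hL_e$ is regular. Its words contain no
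pinches, since the syllable in a pinch would have to be empty. Each of them
either lies in $L_e$ or has the form $us_fw_1$, with $u\in L_e$,
$\iota(f)=\tau(e)$ and $w_1\in\hL_f$.

\begin{lemma}\label{lem:exist}
For each vertex $v$, every right coset of $G_e$ in $G$ is represented by a word
of $\hL_e$ ending at $v$.
\end{lemma}

\begin{proof}
Represent the coset by a path word $g_0s_{e_1}g_1\cdots s_{e_k}g_k$ from
$\tau(e)$ to $v$ with $k$ least. For $i=k,\dots,1$ in turn, rewrite the current
$i$th syllable as $yz$ with $y\in G_{e_i}$ and $z\in L_{e_i}$, and replace
$s_{e_i}y$ by $\phi_{e_i}(y)s_{e_i}$. Finally rewrite the initial syllable as
$yz$ with $y\in G_e$ and $z\in L_e$, and discard $y$. The result has no subword
$s_fs_{\bff}$, since deleting one would reduce $k$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:A}}\label{subsec:proof}

Let $K$ be a fellow traveller constant for all the $L_e$. Let $N$ be a positive
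common multiple of the stability and crossover constants, and put
\[
D_e=\{h\in G_e:|h|_{Y_e}\le N\}.
\]
We take $N$ so large that each $D_e$ contains the finitely many $h\in G_e$ with
$|h|_{X_{\tau(e)}}\le K$. Choose an integer $m\ge1$ such that
$|h|_{X_{\tau(e)}}\le m$ for all $e$ and all $h\in D_e$.

\begin{proposition}\label{prop:main}
Let $e$ be any edge, and let $w,w'\in\hL_e$ end at the same vertex $v$. If
$wx=_Ghw'$ with $x\in X_v\cup\{\eps\}$ and $h\in G_e$, then $h\in D_e$ and
${}_1w\sim_{mK}{}_hw'$.
\end{proposition}

\begin{proof}
We use induction on the number of stable letters in $w$, for all $e$ at once. If
neither word has a stable letter, then $w,w'\in L_e$ and the equation holds in
$G_{\tau(e)}$. So ${}_1w\sim_K{}_hw'$ and $|h|_{X_{\tau(e)}}\le K$, as required.

Otherwise, with $h$ written over $X_{\tau(e)}$, Theorem~\ref{thm:britton} gives a
pinch in the closed path word $w^{-1}hw'x^{-1}$. As $w$ and $w'$ have no pinches,
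it runs from the last stable letter of $w^{-1}$ to the first of $w'$. Hence, for
some edge $f$ with $\iota(f)=\tau(e)$,
\[
w=us_fw_1,\qquad w'=u's_fw_1',\qquad u^{-1}hu'=_G\phi_f(c),
\]
where $u,u'\in L_e$, $w_1,w_1'\in\hL_f$ and $c\in G_f$. The equation $wx=_Ghw'$
therefore splits into two:
\begin{equation}\label{eq:split}
u\,\phi_f(c)=_Ghu',\qquad w_1x=_Gcw_1'.
\end{equation}
By induction, the second equation gives $c\in D_f$ and
${}_1w_1\sim_{mK}{}_cw_1'$. By stability, $\phi_f(c)\in D_{\bff}$. Since
$\tau(\bff)=\tau(e)$, Lemma~\ref{lem:cut} applies to the first equation and gives
$h\in D_e$ and ${}_1u\sim_{mK}{}_hu'$.

The two edges labelled $s_f$ that follow $u$ and $u'$ start at points differing
by $\phi_f(c)$ and end at points differing by $c$, so they $m$-fellow travel.
The remaining subpaths are the translates of ${}_1w_1$ and ${}_cw_1'$ by $us_f$.
Now apply (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
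Put $H=G_{e_0}$ and $\hL=\hL_{e_0}$. For $g\in G$ and $v\in V$, let $P(g,v)$ be
the set of paths ${}_hw$ such that $h\in H$, the word $w\in\hL$ ends at $v$, and
$hw=_Gg$. These sets are nonempty by Lemma~\ref{lem:exist}.

Let $a$ be a path word of length at most $1$ from $v$ to $v'$. We claim that
\begin{equation}\label{eq:step}
p\sim_{mK+1}q\qquad\text{for all }p\in P(g,v),\ q\in P(ga,v').
\end{equation}
If $a$ is not a stable letter, this follows from Proposition~\ref{prop:main} by
translation. If $a=s_f$, delete the last letter of the label of $p$ if it is
$s_{\bff}$, and otherwise append $s_f$. Since $\eps\in L_f$, this gives
$p'\in P(ga,v')$ with $p\sim_1p'$, and $p'\sim_{mK}q$ by the proposition.

Now let $wx=_Ghw'$, where $w,w'\in\hL$ end at $v,v'$, and where $h\in H$ and
$x\in\hX\cup\{\eps\}$. Then ${}_1w\in P(w,v)$ and ${}_hw'\in P(wx,v')$. Represent
$x$ by a path word from $v$ to $v'$ of length less than $2|V|$. Applying
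\eqref{eq:step} to each of its letters (or once, if it is empty), we get from
(F2) that
\[
{}_1w\sim_{2|V|(mK+1)}{}_hw'.
\]
So the regular coset language $\hL$ is a strong asynchronous automatic coset
system for $(G,H)$.
\end{proof}

Let $L\subseteq X^*$ be obtained by deleting all tree letters from the words of
$\hL$. It is regular, being a homomorphic image, and the deletion only removes
pauses from paths. So $L$ is also a strong asynchronous automatic coset system
for $(G,H)$. It is the \emph{Higgins coset language} of \cite{HHRS}. The
definition there excludes words of $\hL$ that end in a tree letter, but this does
not change the image $L$.

\subsection{Synchronous systems}\label{subsec:synch}

For any $H\le G=\langle X\rangle$, let $\ell(g)$ be the least length of a word
representing an element of $Hg$, and let $\Geo^H$ be the set of words $w$ with
$|w|=\ell(w)$. Note that $\Geo^H$ is prefix closed and that
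$\ell(gb)\le\ell(g)+|b|_X$.

The following criterion is from \cite[Section 3.4]{HHRS}. The first paragraph of
the proof follows \cite{HHRS} and Elder \cite{Elder}. The automaton adapts the
falsification argument of Neumann and Shapiro \cite[Proposition 4.1]{NSfftp}.

\begin{proposition}\label{prop:synch}
Let $L$ be a strong asynchronous automatic coset system for $(G,H)$, with
constant $K$. If $L\cap\Geo^H$ is a coset language, then it is a strong
synchronous automatic coset system.
\end{proposition}

\begin{proof}
Let $p\sim_Kq$ be paths that start in $H$ and have labels in $\Geo^H$, with
$|p|\ge|q|$. For $t\le|p|$ there is $t'\le|q|$ with $d(p(t),q(t'))\le K$. Since
$\ell(p(t))=t$ and $\ell(q(t'))=t'$, we have $|t-t'|\le K$. So $p$ and $q$
synchronously $2K$-fellow travel.

For regularity, consider the nondeterministic automaton whose states are the
pairs $(b,j)\in G\times\mathbb Z$ with $|b|_X\le K$ and $-K-1\le j\le K$. The
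start states are those with $b\in H$ and $j=0$, and the accept states are those
with $|b|_X+j<0$. A letter $x$ leads from $(b,j)$ to $(b',j')$ if
$|b^{-1}xb'|_X\le j'-j+1$. It suffices to show that $w\in L$ lies outside
$\Geo^H$ exactly when some prefix of $w$ is accepted.

If $(b,j)$ is reached after $t$ letters of $w$, then $\ell(w(t)b)\le t+j$, by
induction on $t$. At an accept state this gives $\ell(w(t))<t$, so
$w\notin\Geo^H$.

Conversely, let $w\in L\setminus\Geo^H$, and write $w=_Ghz$ with $h\in H$ and
$z\in L\cap\Geo^H$. As ${}_1w\sim_K{}_hz$, there are integers
$0=n_0\le\dots\le n_{|w|}=|z|$ for which each $b_t=w(t)^{-1}hz(n_t)$ has length
at most $K$. Put $j_t=n_t-t$. Then $(b_0,j_0)=(h,0)$, and consecutive pairs
$(b_t,j_t)$ satisfy the transition inequality. Also $j_t\le K$, because
$n_t=\ell(w(t)b_t)\le t+K$. We have $b_{|w|}=1$ and $j_{|w|}<0$, so there is a
first $t$ with $|b_t|_X+j_t<0$. Before that time the second coordinate is at
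least $-K$, and it drops by at most $1$ in a step. So the pairs up to time $t$
form an accepting run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show that the Higgins coset language $L$ satisfies
Proposition~\ref{prop:synch}. Define the \emph{weight} of a path word to be the
number of its letters that are not tree letters. The least weight of a path word
that starts at $\tau(e_0)$ and represents $Hg$ is $\ell(g)$. Among those of this
weight, take one with fewest stable letters.

Rewrite it as in Lemma~\ref{lem:exist}, using at each stage the geodesic $yz$
given by hypothesis (iii). By hypothesis (i), $\phi_{e_i}(y)$ can be written over
$X_{\iota(e_i)}$ with at most $|y|$ letters, so the weight never increases. By
minimality the result has no subword $s_fs_{\bff}$. It therefore lies in $\hL$,
and its image in $L$ has length $\ell(g)$.
\end{proof}

\section{Geodesics that concatenate up}\label{sec:concat}

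Let $H=\langle Y\rangle\le F=\langle Z\rangle$ with $Y\subseteq Z$. Geodesics
over $Y$ \emph{concatenate up} to geodesics over $Z$ if
\begin{equation}\label{eq:concat}
|hz|_Z=|h|_Y+|z|
\end{equation}
whenever $h\in H$ and $z\in Z^*$ is a shortest word in its right coset of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first check the hypotheses of Theorem~\ref{thm:B}. Fix $e$, put $Y=Y_e$ and
$Z=X_{\tau(e)}$, and let $S$ be the shortlex language of $G_{\tau(e)}$. Suppose
that $ug=_Ghu'$ with $u,u'\in L_e$, $g\in G_{\tau(e)}$ and $h\in G_e$. Applying
\eqref{eq:concat} to $hu'$ and to $h^{-1}u$ gives
\[
|h|_Y+|u'|\le|u|+|g|_Z,\qquad |h|_Y+|u|\le|u'|+|g|_Z .
\]
Hence $|h|_Y\le|g|_Z$. This proves $1$-limited crossover with respect to
$(Y,Y_f)$ whenever $\tau(f)=\tau(e)$.

Next, for $h\in G_e$ and $z\in L_e$, we claim that the word of $S$ representing
$hz$ has the form $yz$, with $y\in Y^*$ of length $|h|_Y$. This is clear if
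$h=1$. Otherwise, by \eqref{eq:concat}, some geodesic for $hz$ begins in $Y$, so
the shortlex one begins with a letter $a\in Y$. What remains is the shortlex word
for $a^{-1}hz$, and $|a^{-1}h|_Y=|h|_Y-1$ by \eqref{eq:concat}. The claim follows
by induction.

Thus $L_e=S\setminus YZ^*$ is regular, and conditions (ii) and (iii) of
Theorem~\ref{thm:B} hold. If $ux=_Ghu'$ with $u,u'\in L_e$, $h\in G_e$ and
$x\in Z\cup\{\eps\}$, then the word of $S$ representing $ux$ is $yu'$ with
$|y|\le1$. So the fellow traveller property of $S$ gives that of $L_e$. By the
proof of Theorem~\ref{thm:B}, $L\cap\Geo^H$ is a synchronous system for
$H=G_{e_0}$ in $G$.

To see that $L\subseteq\Geo^H$, it now suffices to show that $L$ has only one word
in each coset. Let $w=_Ghw'$ with $w,w'\in\hL$ and $h\in H$. Appending or
cancelling final tree letters does not change images in $L$, so we may assume
that $w$ and $w'$ end at the same vertex. Each $L_e$ has one word in each coset,
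so the induction of Proposition~\ref{prop:main}, with $x=\eps$, gives $h=1$ and
$w=w'$. Indeed, this is clear when there are no stable letters, and $c=1$ in
\eqref{eq:split} forces $h=1$ and $u=u'$.

Finally take $e=e_0$ and put $R=S\cap Y^*$. By the claim, the words of $R$ are
geodesics over $Y$ and represent all of $H$. So $RL$ is regular and represents
all of $G$. Let $rwx=_Gr'w'$ with $r,r'\in R$, $w,w'\in L$ and
$x\in X\cup\{\eps\}$. Since $L$ is a synchronous system, ${}_rw$ and ${}_{r'}w'$
synchronously fellow travel, and $r^{-1}r'$ lies in a fixed finite subset of $H$.
Hence $|r|-|r'|$ is bounded, and ${}_1r$ and ${}_1r'$ synchronously fellow travel
because $S$ is an automatic structure. All the bounds are uniform, so ${}_1rw$
and ${}_1r'w'$ synchronously fellow travel with a uniform constant. Thus $G$ is
automatic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGSS} G. Baumslag, S.M. Gersten, M. Shapiro and H. Short,
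Automatic groups and amalgams.
\emph{J. Pure Appl. Algebra} 76:229--316, 1991.

\bibitem{BHS} M. Brittenham, S. Hermiller and T. Susse,
Geometry of the word problem for 3-manifold groups.
\emph{J. Algebra} 499:111--150, 2018.

\bibitem{Elder} M. Elder,
Finiteness and the falsification by fellow traveler property.
\emph{Geom. Dedicata} 95:103--113, 2002.

\bibitem{ECHLPT} D.B.A. Epstein, J.W. Cannon, D.F. Holt, S.V.F. Levy,
M.S. Paterson and W.P. Thurston,
\emph{Word Processing in Groups}. Jones and Bartlett, 1992.

\bibitem{HHRS} S. Hermiller, D.F. Holt, S. Rees and T. Susse,
Automaticity for graphs of groups.
\emph{Groups Geom. Dyn.} 15:503--551, 2021. arXiv:1905.05943.

\bibitem{Higgins} P.J. Higgins,
The fundamental groupoid of a graph of groups.
\emph{J. London Math. Soc. (2)} 13:145--149, 1976.

\bibitem{HoltHurt} D.F. Holt and D. Hurt,
Computing automatic coset systems and subgroup presentations.
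\emph{J. Symbolic Comput.} 27:1--19, 1999.

\bibitem{HV} S. Hughes and M. Valiunas,
A note on asynchronously automatic groups and notions of non-positive curvature.
arXiv:2304.01832.

\bibitem{NSgog} W.D. Neumann and M. Shapiro,
Automatic structures and boundaries for graphs of groups.
arXiv:math/9306205.

\bibitem{NSfftp} W.D. Neumann and M. Shapiro,
Automatic structures, rational growth, and geometrically finite hyperbolic groups.
\emph{Invent. Math.} 120:259--287, 1995.

\bibitem{Redfern} I. Redfern,
\emph{Automatic coset systems}. PhD thesis, University of Warwick, 1993.

\bibitem{Serre} J.-P. Serre, \emph{Trees}. Springer-Verlag, Berlin, 2003.

\bibitem{Shapiro} M. Shapiro,
Automatic structure and graphs of groups.
In \emph{Topology '90}, 355--380. de Gruyter, Berlin, 1992.

\end{thebibliography}
\end{document}
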